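# Thermal baths stabilize large Floquet-engineered Mott insulators and topological order at polylogarithmic driving frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic drive can give a lattice system an effective Hamiltonian with a correlated, gapped ground state, but it also heats the system. Wanckel and Eckardt proposed to prepare and protect such states with a thermal bath, and argued from rate equations and few-particle simulations that their scheme is scalable. Here we prove scalability for two phases, starting from the exact dynamics of system and bath. One is the Mott insulator of bosons with bounded site occupation, in any dimension and at fixed particle number. The other is the toric code with an arbitrary weak local perturbation of size-independent strength. From any initial state, the time-averaged ground-state probability of $N$ sites reaches $1-1/N$ in quasi-polynomial time and stays there forever. The driving frequency and the inverse temperature need only grow as a power of $\ln N$. No master equation or mixing time is assumed.

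## I. Introduction

A fast periodic drive acts on a lattice system in two competing ways. Over many periods it produces a static effective Hamiltonian, whose ground state can be designed [1]. After a time that is exponentially long in the driving frequency $\Omega$, energy absorbed from the drive destroys that state [2,3].

A thermal bath can carry this energy away. Shirai *et al.* found in a small spin chain that a finite bath coupling restores a Gibbs state of the effective Hamiltonian [4]. Wanckel and Eckardt developed a scheme for gapped ground states [5]. They take the temperature below the gap, the bath cutoff below $\Omega$, and the coupling between the heating rate and the gap. Their evidence is a rate equation together with simulations of three and five bosons. Raman *et al.* have since estimated by the golden rule the residual energy density of systems cooled by lossy auxiliaries [6]. Their estimate concerns excitations that can be removed locally, and for topological phases they suggest nonlocal couplings.

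Two difficulties stand between these results and large systems. First, rate equations are uncontrolled once the coupling exceeds the many-body level spacing. Second, a gap does not guarantee that the bath finds the ground state. An isolated doublon or anyon must first travel to a partner, and heating competes with this slow process. Even without a drive, the closest rigorous results that we know of treat quasiparticles that can be removed one at a time [7,8], the unperturbed toric code [9,10], or chains at fixed temperature [11].

In this paper we overcome both difficulties for a Mott insulator and for a noncommuting topologically ordered model, with single-site bath couplings. We show that the exact driven state obeys detailed balance for local operators, up to a small error. We extend this to long products of operators with a low energy barrier. We then construct such products that lower the energy of every excited state.

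Several ideas are borrowed. Small entropy production was linked to approximate detailed balance in Ref. [12], for an undriven Gibbs sampler. Energy-lowering operators were used as a cooling criterion in Ref. [13]. Paths with a low barrier go back to canonical paths [14], which Temme applied to commuting stabilizer models [15].

## II. Floquet engineering

Consider $N=L^d$ sites of a hypercubic lattice, each of fixed finite dimension. The Hamiltonian $H_S(t)$ has period $T=2\pi/\Omega$ and is a sum of terms of bounded range and norm. If a particle number is conserved, we call an operator *allowed* when it conserves that number. All terms are then allowed, and we work in one number sector. Otherwise every operator is allowed.

We set $\hbar=1$ and take $N$ large. Constants $C,c>0$ may change from line to line. They do not depend on $N$, $\Omega$, or the bath parameters $\beta$ and $\gamma$ introduced below.

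Let $H_{\rm eff}$ be the time average of $H_S(t)$. Let $H$ be the Floquet–Magnus series truncated at order $n_0=\lfloor c_0\Omega\rfloor$. For small $c_0$, Theorem 1 of Ref. [2] states that the propagator obeys

$$\|U_S(T)-e^{-iHT}\|\le CNT\,2^{-n_0}.\tag{1}$$

The micromotion is $U_F(t)=U_S(t)e^{iHt}$ for $0\le t<T$, continued periodically. The reduced state of the system in this frame is $\rho(t)=U_F^\dagger\rho_{\rm lab}U_F$.

The term of order $n$ in $H$ is an average of $n$-fold commutators of local terms. Those touching a given site have total weight at most $(CnT)^n$. Thus $H-H_{\rm eff}$ has strength $O(1/\Omega)$ per site. Its terms decay exponentially with their order, at a rate that can be made as large as we wish by reducing $c_0$. The standard commutator expansion [16] then gives a constant $\mu_0>0$ such that

$$\|e^{\mu H}Oe^{-\mu H}\|\le 2e^{m}\|O\|\qquad(|\mu|\le\mu_0)\tag{2}$$

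for every $O$ acting on $m$ sites. We combine this with an elementary bound on the spectral projectors of $H$, valid for any $\mu>0$:

$$\|\Pi_{>E+K}\,A\,\Pi_{\le E}\|\le e^{-\mu K}\|e^{\mu H}Ae^{-\mu H}\|.\tag{3}$$

## III. Target states

**Model A** is the shaken Bose–Hubbard model of Ref. [5], in any dimension, at unit filling, with occupations restricted to $n_x\le n_{\max}$ for a fixed $n_{\max}\ge2$. Up to a constant,

$$H_{\rm eff}=H_0-J_{\rm eff}\sum_{\langle xy\rangle}b_x^\dagger b_y,\qquad H_0=\frac U2\sum_x(n_x-1)^2,$$

with $J_{\rm eff}=J\mathcal J_0(\alpha)\neq0$ for driving strength $\alpha$. A defect is a site with $n_x\ne1$.

**Model B** is any drive on an $L\times L$ torus whose average is $H_{\rm eff}=H_0+V$. Here $H_0=\Delta\sum_zq_z$ is the toric code [17], $q_z$ projects onto a violated star or plaquette, and $V$ is an arbitrary finite-range perturbation. A defect is a violated stabilizer. The two edge qubits of a unit cell form one site.

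In both models $q_z$ denotes the defect projector, $\mathcal N_Z=\sum_{z\in Z}q_z$, and $\mathcal N$ is the total number of defects. Let $v$ be the strength per site of $H-H_0$, which is $O(|J_{\rm eff}|+1/\Omega)$ in model A. We assume that $v$ lies below a small threshold independent of $N$.

We use the stability theorem of Refs. [18,19], with the stretched-exponential tails of Ref. [20] cut off at a range $R=(\ln N)^C$. It states the following. The ground space of $H$, with projector $\Pi_0$, is separated by a size-independent gap. It has dimension one in model A, and in model B it consists of four nearly degenerate states. An allowed unitary $\mathcal U$ maps the defect-free space onto it, and up to a constant

$$\mathcal U^\dagger H\mathcal U=H'+\mathcal R,\qquad H'=H_0+W,\qquad W=\sum_ZW_Z,$$
$$\|\mathcal R\|\le e^{-\ln^2N},\qquad \sum_{Z\ni z}|Z|^2\|W_Z\|\le Cv.\tag{4}$$

Each $Z$ is a cube of side at most $R$. It contains every $z$ for which $q_z$ overlaps the support of $W_Z$. The operator $W_Z$ vanishes, from both sides, on states without a defect in $Z$. Finally, conjugation by $\mathcal U$ enlarges supports by at most $R$, up to a relative error $e^{-\ln^2N}$.

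Any $O$ that vanishes from both sides on states without a defect in $Z$ obeys

$$\pm\operatorname{Re}O\le\|O\|\,\mathcal N_Z,\tag{5}$$

where $\operatorname{Re}O=(O+O^\dagger)/2$.

## IV. Open system

We use the bath of Ref. [5], with total Hamiltonian $H_S(t)+\sum_aS_aB_a+H_B$. Each site carries a bounded number of allowed Hermitian operators $S_a$. Each of them couples linearly to its own oscillator bath, with spectral density $\gamma Ee^{-|E|/E_{\rm cut}}$ and fixed $E_{\rm cut}$. At $t=0$ the baths are thermal at inverse temperature $\beta\ge1$, and the system is in an arbitrary state.

We require the coupling to be *irreducible*. This means that every allowed operator of norm one on two neighboring sites is a polynomial, of bounded degree and bounded coefficient sum, in the operators

$$G_b\in\{S_a,\ i[H_{\rm eff},S_a]\}.$$

In model B we take the single-qubit Pauli operators, for which this is clear. In model A we take $S_x=n_x$, as in Ref. [5]. Occupation projectors are polynomials in $n_x$, and $[n_y,[H_{\rm eff},n_x]]$ is a nonzero multiple of the hopping term on the bond $xy$. Together they generate all allowed two-site operators.

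Our result concerns the average $\bar\rho=t^{-1}\int_{t_0}^{t_0+t}\rho(t')\,dt'$ of the exact reduced state.

**Theorem 1.** *For models A and B there are constants $c,p>0$ with the following property. If $N$ is large and*

$$\beta\ge(\ln N)^p,\qquad e^{-c\Omega}\le\gamma\le\exp[-\beta(\ln N)^p],\tag{6}$$

*then for every initial system state, every $t_0\ge0$ and every $t\ge\gamma^{-2}$,*

$$\bar P_0=\operatorname{tr}(\Pi_0\bar\rho)\ge1-1/N.$$

Condition (6) is a quantitative form of the window $\gamma_{\rm heating}\ll\gamma\ll\gamma_{\rm gap}$ of Ref. [5]. It can be met with $\Omega=(\ln N)^{2p}/c$. The frequency is then far below the many-body bandwidth, and $\gamma$ is far above the mean level spacing. Since $t_0$ is arbitrary, the bound also holds for the period average of any steady state.

Some growth with $N$ should be expected. The two-rate estimate of Ref. [5] is $P_0\approx[1+L(L-1)R_{\rm heat}/R_{\rm cool}]^{-1}$, with a rate ratio that falls only exponentially in $\beta$ and $\Omega$. This suggests that both must grow at least as $\ln N$. We do not use or prove that lower bound.

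## V. Dissipative suppression of Floquet heating

Write $A^\beta=e^{\beta H}Ae^{-\beta H}$. The Gibbs state $\sigma$ of $H$ satisfies $A\sigma=\sigma A^\beta$. We measure the violation of this relation by

$$\delta(A)=\|A\bar\rho-\bar\rho A^\beta\|_1,$$

which obeys the product rule

$$\delta(AB)\le\|A\|\,\delta(B)+\delta(A)\,\|B^\beta\|.\tag{7}$$

Set $\eta=\beta N^2\gamma^{1/8}$. We call $A$ **$(\epsilon,b)$-balanced**, with $b\ge1$, if some $A'$ satisfies

$$\|A-A'\|\le\epsilon,\qquad\|A'^\beta\|\le b,\qquad\delta(A')\le b\eta.$$

The constants $\epsilon$ and $b$ add when operators are added. The next result contains all that we need to know about the drive and the bath. It is proved in Appendix A.

**Proposition 1.** *Let the coupling be irreducible, $\gamma\ge e^{-c\Omega}$, $\eta\le1$ and $t\ge\gamma^{-2}$. Then $\|[H,\bar\rho]\|_1\le C\eta$. For every $\Lambda\ge1$, each allowed contraction on two neighboring sites is $(e^{-\Lambda},e^{C\beta\Lambda^2})$-balanced.*

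By Fourier transformation, the first statement gives

$$\delta(f(H))\le C\eta/w\tag{8}$$

for smooth steps or bumps $f$ of width $w$.

## VI. Bath engineering

We may attach an auxiliary system, with a Hamiltonian of norm at most $CN$, in its exact Gibbs state. It is only a device of the proof. The definitions above then refer to the joint Hamiltonian and the product state. If the auxiliary Hamiltonian vanishes and $r$ is an auxiliary contraction, $A\otimes r$ is balanced with the same constants as $A$.

Iterating Eq. (7) would cost a factor exponential in the number of factors. The next lemma replaces this number by an energy barrier.

**Lemma 1.** *Let $u_1,\dots,u_M$ be $(\epsilon,b)$-balanced contractions. Suppose that the partial products $A_k=u_k\cdots u_1$ have barrier $K\ge0$, meaning that $\|\Pi_{>E+K}A_k\Pi_{\le E}\|\le\epsilon$ for all $E$ and $k$. Then $A_M$ is $(CNM\epsilon,\ CNMb\,e^{\beta(K+3)})$-balanced.*

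*Proof.* After rescaling, the approximants $u_k'$ are contractions within $2\epsilon$ of $u_k$. Take a smooth partition of unity $\sum_{E\in\mathbb Z}y_E=1$ with $y_E$ supported in $[E-1,E+1]$. Let $f_E$ fall smoothly from one at $E+K+1$ to zero at $E+K+2$. Define

$$B_0=y_E(H),\qquad B_k=f_E(H)\,u_k'\,B_{k-1}.$$

In step $k$, the distance between $B_k$ and $A_ky_E(H)$ grows by at most $2\epsilon+\|(1-f_E)A_ky_E\|\le3\epsilon$. The cutoffs on both sides give $\|B_k^\beta\|\le e^{\beta(K+3)}$. Equations (7) and (8) then yield

$$\delta(B_k)\le\delta(B_{k-1})+Cb\eta\,e^{\beta(K+3)}.$$

Summing $B_M$ over the $O(N)$ relevant values of $E$ gives the approximant. ∎

**Lemma 2.** *For $\Lambda\ge\ln N$, an allowed contraction on any $m$ sites, however far apart, is $(e^{-\Lambda},e^{C\beta(\Lambda+m)^2})$-balanced.*

*Proof.* Expand it into $e^{Cm}$ matrix units of the occupation basis. Without a conservation law, each is a product of $m$ single-site operators. With one, each is a product of single-site projectors and $O(m)$ moves of one particle between two sites.

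A distant move is a nearest-neighbor move conjugated by a swap of two sites. We decompose swaps recursively as $(xy)=(xz)(zy)(xz)$, with $z$ halfway between $x$ and $y$. This uses $O(L^2)$ nearest-neighbor swaps. Every partial product involves at most three sites per level of the recursion.

Each matrix unit is thus a product of $O(mL^2)$ two-site contractions whose partial products act on $m+O(\ln N)$ sites. By Eqs. (2) and (3), the barrier at accuracy $e^{-\Lambda'}$ is $O(m+\ln N+\Lambda')$. Apply Proposition 1 and Lemma 1 with $\Lambda'=C(\Lambda+m)$. ∎

Call an operator **well balanced** if one can take $\epsilon=e^{-c\ln^2N}$ and $b=\exp[\beta(\ln N)^C]$. By Lemma 2, allowed contractions on polylogarithmically many sites are well balanced, and so are their conjugates by $\mathcal U$. By Lemma 1, so is a polynomially long product of well-balanced contractions with a polylogarithmic barrier at that accuracy.

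We can now state the cooling criterion. It uses an auxiliary *record* of dimension $D$, with zero Hamiltonian and a blank state $|\emptyset\rangle$.

**Lemma 3.** *Let $\zeta\ge1$ and $\Delta'>0$ be constants, and let $A_\alpha$ be at most $N^\zeta$ contractions, each $(\epsilon,b)$-balanced with $\epsilon\le1$. Suppose that for every $E$, and every unit vector $\psi$ composed of excited eigenstates with energies within $N^{-\zeta}$ of $E$,*

$$\sum_\alpha\big\langle A_\alpha^\dagger(H-E+\Delta')A_\alpha\big\rangle_{\psi\otimes\emptyset}\le-N^{-\zeta}.\tag{9}$$

*Then*

$$1-\bar P_0\le CN^{4\zeta+2}\big[\epsilon+D\,(b\eta+e^{-\beta\Delta'/4})\big].\tag{10}$$

*Proof.* Choose smooth windows with $\sum_Ey_E^2=1$, each supported within $N^{-\zeta}$ of its center $E$. Keep the $O(N^{\zeta+1})$ windows that contain excited levels. Because of the gap, they contain no ground level.

Let $f_E$ fall from one at $E-\Delta'$ to zero at $E-\Delta'/2$, and put $B=f_E(H)A_\alpha y_E(H)$. Since $H-E+\Delta'\ge-CNf_E(H)^2$, Eq. (9) gives

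$$1-\Pi_0\le CN^{\zeta+1}\sum_{E,\alpha}\langle\emptyset|B^\dagger B|\emptyset\rangle.$$

Let $B'$ be $B$ with $A_\alpha$ replaced by its approximant. The cutoffs give $\|B'^\beta\|\le2e^{-\beta\Delta'/4}$, and Eqs. (7) and (8) give $\delta(B')\le CN^\zeta b\eta$. The Gibbs state of the record is $\mathbb 1/D$. Hence the expectation in $\bar\rho$ of each term is at most

$$\big\|B(\bar\rho\otimes|\emptyset\rangle\langle\emptyset|)\big\|_1\le\epsilon+D\big[\delta(B')+\|B'^\beta\|\big].$$

Summing over $E$ and $\alpha$ gives Eq. (10). ∎

If the $A_\alpha$ are well balanced and $\ln D$ is polylogarithmic, condition (6) with large $p$ makes the right-hand side of Eq. (10) smaller than $1/N$. To prove Theorem 1, it remains to construct such operators.

We do so in the frame (4) and conjugate by $\mathcal U$ at the end. In this frame $\psi$ is orthogonal to the defect-free space and $\|(H'-E)\psi\|\le2N^{-\zeta}$. Replacing $H$ by $H'$ changes Eq. (9) by at most $N^\zeta\|\mathcal R\|$, which is negligible.

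## VII. Application to the driven Bose–Hubbard model

No record is needed here. For all $x\ne y$ we move one particle from an overfull site to an empty one,

$$A_{xy}=\sum_{k\ge2}|k-1\rangle\langle k|_x\otimes|1\rangle\langle0|_y .$$

These operators are well balanced after conjugation by $\mathcal U$.

Let $\mathcal N_+$ and $\mathcal N_-$ count overfull and empty sites. Unit filling implies $\mathcal N_+\le\mathcal N_-\le(n_{\max}-1)\mathcal N_+$, so

$$\sum_{xy}A_{xy}^\dagger A_{xy}=\mathcal N_+\mathcal N_-\ge\frac{\mathcal N^2}{2n_{\max}}.$$

Each move lowers $H_0$ by at least $U$, that is, $A_{xy}^\dagger[H_0,A_{xy}]\le-UA_{xy}^\dagger A_{xy}$.

The commutator $[W_Z,A_{xy}]$ vanishes unless $Z$ contains $x$ or $y$. If $Z$ contains only $x$, it acts only on states with a defect in $Z$ and a defect at $y$. Therefore

$$\|[W_Z,A_{xy}]\psi\|^2\le4\|W_Z\|^2\langle\mathcal N_Zq_y\rangle,$$

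and likewise with $x$ and $y$ exchanged. If $Z$ contains both, the bound holds without $q_y$. The Cauchy–Schwarz inequality and Eq. (4) give

$$\sum_{xy}\|[W,A_{xy}]\psi\|^2\le Cv\sum_Z|Z|^2\|W_Z\|\langle\mathcal N_Z\mathcal N\rangle\le Cv^2\langle\mathcal N^2\rangle.$$

With $\Delta'=U/2$, a second use of Cauchy–Schwarz bounds the left-hand side of Eq. (9) by

$$-\Big(\frac U{4n_{\max}}-Cv\Big)\langle\mathcal N^2\rangle+O(N^{2-\zeta}).$$

Since $\langle\mathcal N^2\rangle\ge1$, Eq. (9) holds for small $v$ with $\zeta=3$. This proves Theorem 1 for model A. Because $D=1$, the weaker condition $\beta\ge C\ln N$ suffices here.

## VIII. Dissipative preparation of Floquet topological order

For anyons, removing a single pair need not lower the energy. A string that passes $k$ other anyons can change $W$ by an amount of order $vk$. We therefore clean a whole region at once, so that the gain is proportional to the same count. A soft weight suppresses regions with crowded surroundings.

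Let $Q$ consist of the stabilizers of a square of side at most $L/2$, or of the whole torus. There are at most $N^2$ such regions. Set

$$\ell=R^3,\qquad k_0=\ell\ln N,\qquad k_1=\ell\ln^2N,$$
$$w(z)=e^{-\operatorname{dist}(z,Q)/R},\qquad F_Q=\sum_zw(z)q_z,\qquad\chi_Q=e^{-F_Q/\ell}\,\phi(\mathcal N_Q).$$

For squares, $\phi(k)=\min\{1,e^{\lambda(k-k_0)/\ell}\}$, with a constant $\lambda$ fixed below. For the torus, $\phi=1$. We write $w_Z=\max_{z\in Z}w(z)$. Across each $Z$ of Eq. (4), $w$ varies by a bounded factor.

For a defect pattern $s\subseteq Q$, let $P_s$ be its projector. Let $X_s$ be a product of Pauli strings inside $Q$ that annihilates the defects of $s$ in pairs of equal type. At most $r_Q=2$ defects remain in a square, and they stay in place. On the torus $r_Q=0$. Define the contraction

$$A_Q=\sum_{|s|\le k_1}X_sP_s\chi_Q\otimes|s\rangle\langle\emptyset|.\tag{11}$$

The record has dimension $D\le(2N+1)^{k_1}$. Patterns with $|s|>k_1$ have $\chi_Q\le e^{-\ln^2N}$, so we may include them when checking Eq. (9).

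**Energy change.** Let $\mathcal C(O)=\sum_sP_sX_s^\dagger OX_sP_s$. Cleaning only removes defects, so $\mathcal C(\mathcal N_Z)\le\mathcal N_Z$. Only terms $W_Z$ with $Z\cap Q\neq\emptyset$ are changed. By Eq. (5),

$$\mathcal C(H')-H'\le-\Delta(\mathcal N_Q-r_Q)+CvF_Q.$$

The weight $\chi=\chi_Q$ is handled by the identity

$$\chi(H'-E)\chi=\operatorname{Re}[\chi^2(H'-E)]-\tfrac12\chi\sum_Z\big(\chi W_Z\chi^{-1}+\chi^{-1}W_Z\chi-2W_Z\big)\chi.$$

Changing the defects inside $Z$ changes $\ln\chi$ by at most $C(1+\lambda)R^2w_Z/\ell\le w_Z$. Each bracket therefore has norm at most $Cw_Z\|W_Z\|$, and Eq. (5) applies to it. The last term is thus bounded by $Cv\chi^2F_Q$, with $C$ independent of $\lambda$.

With $\Delta'=\Delta$, the left-hand side of Eq. (9) is consequently at most $\langle\Xi\rangle+O(N^{2-\zeta})$, where

$$\Xi=\sum_Q\chi_Q^2\,\big[\Delta(1+r_Q-\mathcal N_Q)+CvF_Q\big].\tag{12}$$

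This is a classical function of the defect configuration.

**Sign of $\Xi$.** Fix a nonempty configuration, so that $\mathcal N\ge2$. For small $v$, the bracket of the torus is at most $-\Delta/2$. There are two cases.

- If no square contains $k_0$ defects, then $\mathcal N\le9k_0$. The torus has weight $\chi^2\ge N^{-18}$.
- Otherwise take a smallest square $Q$ with $\mathcal N_Q\ge k_0$. Its side is at least $\sqrt{k_0/2}\ge R$, and every smaller square holds fewer than $k_0$ defects. Covering the lattice by squares that are one unit smaller gives $F_Q\le C_1k_0$, with an absolute constant $C_1\ge9$. This square has weight $\chi_Q^2\ge N^{-2C_1}$, and for small $v$ its bracket is at most $-\Delta$.

In either case one term of Eq. (12) is at most $-\frac12\Delta N^{-2C_1}$.

A positive bracket requires $\mathcal N_Q\le k_0/2$ or $F_Q\ge\Delta k_0/(3Cv)$. Its weight is then at most $N^{-\lambda}$ or $N^{-2\Delta/(3Cv)}$, respectively. Choose $\lambda=2C_1+4$, and take $v$ so small that $2\Delta/(3Cv)\ge\lambda$. Each bracket is $O(N)$, so the positive terms sum to $O(N^{-2C_1-1})$. Hence $\Xi\le-cN^{-2C_1}$, and Eq. (9) holds with $\zeta=2C_1+3$.

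**Barrier.** We still have to show that $\mathcal UA_Q\mathcal U^\dagger$ is well balanced. The following bound is proved in Appendix B.

**Lemma 4.** *Let $Q$ be any set of stabilizers. Let $X$ be a Pauli operator on their edges that anticommutes with $m$ stabilizers. For $\mu=R^{-8}$,*

$$\|e^{\mu H'}Xe^{-F_Q/\ell}e^{-\mu H'}\|\le e^m.$$

We factor $A_Q$ into polynomially many contractions.

1. Project the record onto $|\emptyset\rangle$.
2. Build $Q$ by adding one stabilizer $z_k$ at a time, and apply $e^{-(F_{Q_k}-F_{Q_{k-1}})/\ell}$, with $F_\emptyset=0$. The coefficient of $q_z$ in $F_{Q_k}-F_{Q_{k-1}}$ lies between $0$ and $e^{-|z-z_k|/R}$. This step is therefore supported within distance $R\ln^2N$ of $z_k$, up to an error $e^{-c\ln^2N}$.
3. For each $z\in Q$ apply $(1-q_z)\otimes\mathbb 1+q_z\otimes r_z$. Here $r_z$ adds $z$ to the record, and gives zero if $z$ is already present or the record is full.
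4. Multiply the record by $\phi(|s|)$.
5. Apply the strings of $X_s$ one after another, edge by edge, controlled by the record. For each string index, position along the string and lattice edge, this is one controlled single-qubit Pauli operator.

Each step is a sum of at most two products of a record contraction with a system contraction on polylogarithmically many sites. It is therefore well balanced after conjugation by $\mathcal U$.

A product of stabilizer projectors is an average of signed products of stabilizers. Each partial product is thus a sum of at most $D$ terms, each an average of operators covered by Lemma 4 with $m\le k_1$. By Eq. (3), its barrier with respect to $H'$, at accuracy $e^{-\ln^2N}$, is

$$K=R^8(\ln D+k_1+\ln^2N).$$

Spectral projectors of $H'$ and $H'+\mathcal R$ onto half-lines a unit distance apart have overlap at most $\|\mathcal R\|$. So the barrier with respect to $H$ is $K+2$, up to an additional error $2\|\mathcal R\|$. This is polylogarithmic, and Lemma 1 completes the proof of Theorem 1. ∎

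## IX. General effective Hamiltonians

For an arbitrary effective Hamiltonian, the same tools give a weaker statement. It is a driven quantum analog of the classical cut-width bound [21].

**Theorem 2.** *Suppose that there is no conservation law and that the coupling is irreducible. If*

$$e^{-c\Omega}\le\gamma\le\exp\{-C\beta[L^{d-1}+\ln^2(\beta N)]\}$$

*and $t\ge\gamma^{-2}$, then $\|\bar\rho-\sigma\|_1\le1/N$.*

*Proof.* Attach a second copy of the system in the state $\sigma$, and swap the two copies site by site in lexicographic order. Each step is a bounded sum of products of single-site operators. On the second copy we approximate these with the filter $\vartheta_K$ of Appendix A, and detailed balance holds there exactly. Each step is therefore $(e^{-\Lambda},e^{C\beta\Lambda^2})$-balanced.

A partial swap changes the joint Hamiltonian only by terms that cross a cut of size $O(L^{d-1})$. Equation (2) and the Dyson series give $\|e^{\mu_0H}A_ke^{-\mu_0H}\|\le e^{CL^{d-1}}$. Take $\Lambda=C\ln(\beta N)$. By Lemma 1 the full swap $\mathsf S$ is $(\epsilon,b)$-balanced with $\epsilon\le(\beta N)^{-3}$ and $\ln b\le C\beta(L^{d-1}+\Lambda^2)$.

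Let $\mathsf S'$ be its approximant, and put $O=\sum_Ey_E\mathsf S'y_E$ with windows of width $1/\beta$ and $\sum_Ey_E^2=1$. Since $\mathsf S$ commutes with the joint Hamiltonian, both $O$ and $O^\beta$ are within $C\beta N\epsilon$ of $\mathsf S$. Also $\delta(O)\le C\beta^2Nb\eta$. Hence $\|[\mathsf S,\bar\rho\otimes\sigma]\|_1\le1/N$. This is the distance between $\bar\rho\otimes\sigma$ and $\sigma\otimes\bar\rho$, and a partial trace finishes the proof. ∎

## X. Conclusion and outlook

We have proved that the scheme of Ref. [5] works for arbitrarily large systems in two phases whose excitations must be brought together to be removed. Polylogarithmic frequency and inverse temperature suffice for a global ground-state probability close to one. Topological order requires neither nonlocal couplings nor a commuting effective Hamiltonian. The theorem also applies without a drive. There it gives quasi-polynomial cooling of the perturbed toric code from any initial state, for which we know of no earlier bound.

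The result has limits. It concerns time averages and bounded site occupations. The coupling $\gamma$ is quasi-polynomially small, and we have computed neither the exponent $p$ nor the threshold for $v$. It does not cover the fractional Chern insulator of Ref. [5]. For that phase, Lemma 3 reduces the problem to a static one: prove a gap and construct energy-lowering operators with a low barrier.

## Appendix A: Proof of Proposition 1

### 1. Preliminaries

The bath correlation function is $\gamma\kappa(t)$, where

$$\kappa(t)=\int g(\nu)e^{i\nu t}d\nu,\qquad g(\nu)=\frac{\nu e^{-|\nu|/E_{\rm cut}}}{e^{\beta\nu}-1}.$$

We have $g(-\nu)=e^{\beta\nu}g(\nu)$ and $e^{-C\beta(1+|\nu|)}\le g(\nu)\le Ce^{-c|\nu|}$. The total variation of $g'$ is bounded uniformly in $\beta\ge1$, so $|\kappa(t)|\le C/(1+t^2)$.

Write $\mathrm{ad}=[H,\cdot\,]$. The norm of a function of $\mathrm{ad}$ is at most the $L^1$ norm of its Fourier transform. Fix a smooth even function $\vartheta$, equal to one on $[-1,1]$ and zero outside $[-2,2]$, and put $\vartheta_K(O)=\vartheta(\mathrm{ad}/K)O$. For $K\ge1$ we have $\|\vartheta_K(O)^\beta\|\le e^{C\beta K}\|O\|$. If $\|e^{\pm\mu_0H}Oe^{\mp\mu_0H}\|\le C$, then also

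$$\|O-\vartheta_K(O)\|\le Ce^{-cK}.\tag{A1}$$

Let $S_a(s)=U_F^\dagger(s)S_aU_F(s)$, with period average $\bar S_a$. A cluster of $j$ local terms can be extended in $O(j)$ ways, which the time ordering compensates. So the commutator expansion of $S_a(s)-S_a$ converges, with weight $O(1/\Omega)$ and the same exponential decay as in Sec. II. In particular, Eq. (A1) applies to $S_a(s)$, $\bar S_a$ and $[H,\bar S_a]$.

We choose $c$ in the hypothesis $\gamma\ge e^{-c\Omega}$ so small that every error below that is exponentially small in $\Omega$ is $O(\gamma^2)$.

### 2. One coarse time step

Work in the interaction picture of the driven system and the free bath, with propagator $V$. Define

$$\mathcal E_a(t,t')=\operatorname{tr}_B\big[V(t,t')S_a^I(t')\rho^I_{\rm tot}(t')V(t,t')^\dagger\big],$$

so that $\|\mathcal E_a\|_1\le C$. For a Gaussian bath the Dyson series converges absolutely. Contracting the latest bath operator by Wick's theorem, as in Ref. [22], gives the exact equation

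$$\dot\rho^I(t)=\gamma\sum_a\int_0^tdt'\,\kappa(t-t')\,[\mathcal E_a(t,t'),S_a^I(t)]+\text{h.c.}\tag{A2}$$

Hence $\|\dot\rho^I\|_1\le CN\gamma$. Together with Eq. (1), averaging over the window gives $\|[H,\bar\rho]\|_1\le CN\gamma+2/t$, which is the first claim. The same contraction shows that $\|\partial_t\mathcal E_a\|_1\le CN\gamma$.

Cut the window into steps $[t_j,t_j+\tau]$, where $t_j$ and $\tau$ are multiples of $T$ and $\gamma^{-1/2}\le\tau\le2\gamma^{-1/2}$. The leftover fraction $O(\tau/t)$ is negligible. In step $j$, refer the interaction picture to $t_j$ and make the following replacements in Eq. (A2).

- Drop the times $t'<t_j$. This costs $CN\gamma\ln\tau$.
- Replace $\mathcal E_a$ by $S_a^I(t')\rho(t_j)$. This costs $C(N\gamma\tau)^2$.
- Replace $S_a^I(t_j+s)$ by $\tilde S_a(s)=e^{iHs}\vartheta_{\Omega/16}(S_a(s))e^{-iHs}$. By Eqs. (1) and (A1), the cost is smaller than the previous two.

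The result is $(1+\gamma\mathcal L)\rho(t_j)$, with the coarse-grained Lindblad generator [23]

$$\mathcal L\rho=-i[H_{\rm LS},\rho]+\sum_a\int d\nu\,g(\nu)\Big(\hat S_a\rho\hat S_a^\dagger-\tfrac12\{\hat S_a^\dagger\hat S_a,\rho\}\Big),$$

$$\hat S_a(\nu)=\int_0^\tau e^{-i\nu s}\tilde S_a(s)\,ds,\qquad H_{\rm LS}=\frac1{2i}\sum_a\int_0^\tau\! ds\int_0^s\! ds'\,\kappa(s-s')\tilde S_a(s)\tilde S_a(s')+\text{h.c.}$$

Since $\|\mathcal L\|\le CN\tau$, exponentiating costs $C(N\gamma\tau)^2$. Altogether,

$$\big\|e^{iH\tau}\rho(t_j+\tau)e^{-iH\tau}-e^{\gamma\mathcal L}\rho(t_j)\big\|_1\le CN^2\gamma\ln(1/\gamma).\tag{A3}$$

### 3. Energy balance

Suppose that $O$ has Bohr frequencies at most $\Omega/4$ in modulus, and that $|\nu|\le\Omega/4$. The function $x/(e^{ix}-1)$ is smooth on $[-\pi,\pi]$, so summing the geometric series gives, for every $n$,

$$\Big\|(\mathrm{ad}-\nu)\sum_{k<n}e^{ikT(\mathrm{ad}-\nu)}O\Big\|\le C\|O\|/T.$$

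By periodicity, $\hat S_a(\nu)$ is such a sum with $\|O\|\le CT$. Hence $\|[H,\hat S_a]-\nu\hat S_a\|\le C$ for $|\nu|\le\Omega/4$. For larger $|\nu|$, the weight $g(\nu)$ is exponentially small.

Extending the $s'$ integral in $H_{\rm LS}$ to $-\infty$ changes it by $O(N\ln\tau)$. It then becomes such a sum with $\nu=0$ and $\|O\|\le CNT$. Thus $\|[H,H_{\rm LS}]\|\le CN^2\ln\tau$.

Plancherel's theorem gives $\int\hat S_a^\dagger\hat S_a\,d\nu\le C\tau$. With Cauchy–Schwarz we obtain, for every state,

$$\operatorname{tr}(H\mathcal L\rho)=\sum_a\int d\nu\,\nu g(\nu)\langle\hat S_a^\dagger\hat S_a\rangle+O(N^2\sqrt\tau).\tag{A4}$$

### 4. Entropy balance

Let $\rho_u=e^{u\gamma\mathcal L}\rho(t_j)$ for $0\le u\le1$, with eigenvalues $p_k$ and von Neumann entropy $\mathcal S$. By continuity we may assume full rank. In its eigenbasis,

$$\frac{d\mathcal S}{du}=\gamma\sum_{a,k,l}\int d\nu\,g(\nu)\,|\hat S_a(\nu)_{lk}|^2\,p_k\ln\frac{p_k}{p_l}.$$

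Pair $(\nu,k,l)$ with $(-\nu,l,k)$, using $\hat S_a(-\nu)=\hat S_a(\nu)^\dagger$. The inequality $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$ and Eq. (A4) give

$$\frac d{du}\big(\mathcal S-\beta\langle H\rangle\big)\ge2\gamma\sum_a\int\|Y_a(\nu)\|_2^2\,d\nu-C\beta N^2\gamma\sqrt\tau,$$

$$Y_a(\nu)=\sqrt{g(\nu)}\,\big(\hat S_a\rho_u^{1/2}-e^{\beta\nu/2}\rho_u^{1/2}\hat S_a\big).$$

By Fannes' inequality, the error (A3) changes $\mathcal S-\beta\langle H\rangle$ by at most $C\beta N^3\gamma\ln^2(1/\gamma)$ per step. Over the whole window this quantity varies by at most $C\beta N$, and there are at least $c\gamma^{-3/2}$ steps. Averaging over $j$ and $u$ therefore gives

$$\frac1\tau\,\overline{\sum_a\int\|Y_a(\nu)\|_2^2\,d\nu}\le C\beta N^3\gamma^{1/4}\le C\eta^2.\tag{A5}$$

### 5. Detailed balance for the dressed couplings

Let $G_b^*$ denote $\bar S_a$ or $i[H,\bar S_a]$. We claim that for all $K\ge1$,

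$$\delta\big(\vartheta_K(G_b^*)\big)\le e^{C\beta K}\eta.\tag{A6}$$

For $K>\Omega/32$ this is trivial, because $\eta\ge e^{-K}$. Otherwise let $\varphi(\nu)$ be $\vartheta(\nu/K)$ or $i\nu\vartheta(\nu/K)$, respectively. Multiply the identity

$$\hat S_a\rho_u-e^{\beta\nu}\rho_u\hat S_a=g^{-1/2}\big(Y_a\rho_u^{1/2}+e^{\beta\nu/2}\rho_u^{1/2}Y_a\big)$$

by $\varphi(\nu)e^{i\nu s}/2\pi$ and integrate over $\nu$. By Hölder's inequality, Plancherel's theorem and Eq. (A5), the trace norm of the right-hand side is at most $e^{C\beta K}\eta$ on average over $j$, $u$ and $s\in[0,\tau]$.

On the left, $\hat S_a$ becomes a convolution of $\tilde S_a$ over $[0,\tau]$. Extending it to the real line costs $e^{C\beta K}/\tau$ on average over $s$. The $m$th Fourier component of the periodic coupling contributes only frequencies within $\Omega/8$ of $m\Omega$. So only $m=0$ passes the filter, and the left-hand side becomes

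$$e^{iHs}\big(G'\rho_{u,s}-\rho_{u,s}G'^\beta\big)e^{-iHs},\qquad G'=\vartheta_K(G_b^*),\quad\rho_{u,s}=e^{-iHs}\rho_ue^{iHs}.$$

The state $\rho_{u,s}$ is within $CN\gamma\tau$ of $\rho(t_j+s)$. Averaging gives Eq. (A6).

### 6. Undoing the dressing

By irreducibility, every local term of $H_S(t)$ is a polynomial of bounded degree in the $G_b$. The commutator expansions therefore give $G_b^*=G_b+\xi_b(G)$, with noncommutative power series $\xi_b$.

Define the norm $\|\xi\|_\varrho=\sum|\text{coefficient}|\,\varrho^{\,\text{degree}}$, and fix $\varrho=2(1+\max_b\|G_b\|)$. For small $c_0$, the exponential decay of the expansions implies $\|\xi_b\|_{3\varrho}\le C/\Omega$.

In the Banach algebra of power series in symbols $x_b$ with norm $\|\cdot\|_\varrho$, the map $\pi_b\mapsto x_b-\xi_b(\pi)$ is then a contraction of the ball $\max_b\|\pi_b\|_\varrho\le2\varrho$. Let $\pi$ be its fixed point. Both $\pi(G^*)$ and $G$ solve the operator equation $O=G^*-\xi(O)$. This equation is a contraction on the operator ball of the same radius, so $G_b=\pi_b(G^*)$.

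Truncate $\pi_b$ at degree $m$ and replace $G^*$ by $\vartheta_K(G^*)$. Since $\|G_b^*\|\le\varrho/2$, the error is at most $C(e^{-cm}+e^{-cK})$. By Eqs. (7) and (A6), the resulting operator $A'$ has $\|A'^\beta\|\le e^{C\beta Km}$ and $\delta(A')\le e^{C\beta Km}\eta$.

Take $m$ and $K$ of order $C\Lambda$. Every allowed two-site contraction is a bounded polynomial in the $G_b$, so one more use of Eq. (7) proves the proposition. ∎

## Appendix B: Proof of Lemma 4

Write $H'=\sum_Zh_Z$, including the terms $\Delta q_z$ with $Z=\{z\}$. Then $\sum_{Z\ni z}\|h_Z\|\le C$, and terms with disjoint sets commute. Put $F=F_Q$ and

$$\Theta(u)=e^{u\mu X^\dagger H'X}\,e^{-uF/\ell}\,e^{-u\mu H'}.$$

The norm to be bounded is $\|\Theta(1)\|$. Differentiation gives $\Theta'=\Theta\,\mathcal G$, where

$$\mathcal G=e^{u\mu H'}\Big(-\frac F\ell+\sum_ZK_Z\Big)e^{-u\mu H'},\qquad K_Z=\mu\big(e^{uF/\ell}X^\dagger h_ZXe^{-uF/\ell}-h_Z\big).$$

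Since $\frac d{du}\Theta\Theta^\dagger=2\Theta(\operatorname{Re}\mathcal G)\Theta^\dagger$, it suffices to show that $\operatorname{Re}\mathcal G\le m$.

We have $\|K_Z\|\le C\mu w_Z\|h_Z\|$. Indeed, $F/\ell$ varies by at most $w_Z$ under changes inside $Z$, and $X$ affects $h_Z$ only if $w_Z\ge c$.

Expand the outer conjugation in nested commutators, starting from a seed $K_Z$ or $w(z)q_z/\ell$. The $j$th order has total weight at most $(C\mu R^2)^j$ times the norm of the seed. Each of its terms lives within distance $C(j+1)R$ of the seed, where $w$ varies by at most a factor $e^{C(j+1)}$.

Seeds $K_Z$ for which $Z$ contains a stabilizer flipped by $X$ contribute a total norm of at most $C\mu m$. Every other seed vanishes from both sides on states without a defect in its set. So does each of its nested commutators, with respect to the union of the sets involved.

We apply Eq. (5) to all these terms except the zeroth-order term $-F/\ell$. Summing over seeds and orders gives

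$$\operatorname{Re}\mathcal G\le-\frac F\ell+C\mu R^4F+C\mu m.$$

For $\mu=R^{-8}$, $\ell=R^3$ and large $N$, this is at most $m$. ∎
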